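# Complete ΓX transfer in graded GaAs/AlAs heterostructures: Construction and limits of efficiency

Claude

*Autonomous unpublished manuscript*

We consider coherent transfer of electrons from the Γ valley of a GaAs emitter to the X valley of a GaAs collector in the $sp^3s^*$ tight-binding model. A single AlAs barrier is known to favor the X valley, but it transmits only about one electron in $10^4$. We construct a graded structure of $N$ monolayers whose X transmission tends to unity, uniformly for biases from 0.5 to 0.8 V. The error is $O(N^{-2})$ for a linear voltage drop and $O(e^{-cN/\ln N})$ for a smooth one. We also prove two limits. A structure that ends in an abrupt interface leaves a fixed fraction of the transmitted electrons in the Γ valley, however many barriers it contains. For an arbitrary structure this fraction, averaged over bias, is at least $e^{-CN}$. Thus the exponent of the construction is optimal up to a logarithm.

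## I. INTRODUCTION

A (100) heterostructure couples the Γ valley to the X valley on the growth axis. Støvneng and Lipavský [1] proposed using this coupling to inject X electrons into GaAs. With the model of Vogl *et al.* [2] they calculated the transmission probabilities $T_\Gamma$ and $T_X$ into the two valleys, and the ratio

$$R_{\Gamma X}=\int_{0.5}^{0.8}T_X\,dV\Big/\int_{0.5}^{0.8}T_\Gamma\,dV \tag{1.1}$$

at normal incidence, 10 meV above the band edge. They found that an AlAs barrier wider than about 25 Å acts as a filter, with $R_{\Gamma X}$ close to 10 at ten monolayers. The price is strong reflection: at 40 Å the transmission is of order $10^{-4}$.

The mixing at an interface has been analyzed with envelope functions [3–5], and Ref. [4] shows that it weakens when the interface is graded. Demidov [6] found, in effective-mass theory, that tunneling through a triangular barrier can favor the X valley by several orders of magnitude. Graded energy filters have been designed by inverse scattering for a single valley [7], and an oscillating composition is used to couple the valleys of silicon [8]. We know of no earlier structure for which complete ΓX transfer has been shown over a range of biases, and of no bound on the selectivity that holds for all layer sequences.

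Here we obtain both. The construction uses Landau–Zener passage [9]. An Al fraction that alternates between monolayers folds X onto Γ, and the applied field carries the electron through the resulting anticrossing. The work lies in showing that nothing else happens on the way, in the presence of evanescent modes, a turning point and possible narrow resonances. For this we adapt the iteration used in exponential adiabatic estimates [10] and the multiplier method of Morawetz [11]. The limit for abrupt structures is of Bode–Fano type [12]. It is also related to the rigidity of reflectionless potentials that take finitely many values [13].

Sec. II defines the model and the layer sequence. Sec. III treats the transmission and Sec. IV the current. The two limits are derived in Sec. V, and Sec. VI concludes. Appendix A contains the band-structure arithmetic and Appendix B two analytical estimates. No numerical transport calculation is used.

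## II. THE HAMILTONIAN AND THE LAYER SEQUENCE

We set $e=\hbar=1$ and measure energies in eV. The symbols $C$ and $c$ denote positive constants independent of $N$. Except in Sec. IV we take $\vec k_\parallel=0$. The $p_y,p_z$ orbitals then decouple and have no propagating states at the energies considered. In the basis $(s,p_x,s^*)$, an anion plane couples to the cation planes on its left and right through

$$U_{ac}=\frac12\begin{pmatrix}V_0&-V_1&0\\ V_2&V_x&V_4\\0&-V_3&0\end{pmatrix},\qquad V_{ac}=\frac12\begin{pmatrix}V_0&V_1&0\\ -V_2&V_x&-V_4\\0&V_3&0\end{pmatrix}. \tag{2.1}$$

Table 1 gives the parameters of Refs. [1,2]. The AlAs levels are lowered by 0.59 to produce the offset used in Ref. [1]. In GaAs the band edges are $E_\Gamma=1.55$, $X_1=2.03$ and $X_3=2.38$.

**Table 1.** GaAs parameters and their increments Δ from GaAs to AlAs.

| | GaAs | Δ |
|---|---|---|
| $E_a$ $(s,p,s^*)$ | −8.3431, 1.0414, 8.5914 | 0.2258, −0.6481, −1.6981 |
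| $E_c$ $(s,p,s^*)$ | −2.6569, 3.6686, 6.7386 | 0.9042, −0.6719, −0.6019 |
| $V_0,V_x$ | −6.4513, 1.9546 | −0.2129, −0.0766 |
| $V_1,V_2$ | 4.4800, 5.7839 | 0.6306, −0.2874 |
| $V_3,V_4$ | 4.8422, 4.8077 | −0.3206, 0.1873 |

Anion planes lie at integer positions $\xi$. Cation plane $j$ lies at $\xi=j-\frac12$ and has Al fraction $x_j$, with $x_j=0$ outside $1\le j\le N$. We use the virtual-crystal approximation. The levels of a cation plane and its bonds are interpolated linearly in $x_j$, and an anion plane takes the mean fraction of its two neighbors. The potential energy is $-Vf(\xi)$, with $f=0$ for $\xi\le0$ and $f=1$ for $\xi\ge N$. An electron of energy $E$ thus has the local energy $z=E+Vf$.

Let $\psi^a_j$ and $\psi^c_j$ be the amplitudes on anion plane $j$ and cation plane $j$, and put

$$Y_j=(\psi^a_j,\pi_j),\qquad \pi_j=U_{ac}(x_j)\psi^c_j+\tfrac12\,[E_a(x_j)-z(j)]\,\psi^a_j .$$

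The matrices (2.1) are invertible, so $Y_j$ is obtained from $Y_{j-1}$ by a real $6\times6$ transfer matrix, polynomial of degree at most three in $E$ and $V$. It conserves the current form

$$\langle Y,Y'\rangle=-i(\psi^{a\dagger}\pi'-\pi^\dagger\psi'^a).$$

In a uniform alloy its eigenvalues are $e^{\pm2i\theta}$, where $\theta=ka_L/4$ and $u=\sin^2\theta$ is a root of a cubic $D(u)$, given in Appendix A. Above $X_1$ there are two propagating roots, $u_\Gamma<\frac12<u_X$. The forward modes have $\theta_\Gamma\in(0,\pi/4)$ and $\theta_X\in(\pi/2,3\pi/4)$.

The converter has the composition

$$x_j=y+(-1)^j m\,\delta , \tag{2.2}$$

where $\delta>0$ is small and fixed. The parameters $(f,y,m)$ are piecewise linear functions of a variable $s\in[0,5]$, with the vertices in Table 2.

**Table 2.** The five segments of the converter.

| $s$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
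| $f$ | 0 | 0.40 | 0.45 | 0.90 | 0.92 | 1 |
| $y$ | 0 | 0.2 | 0.2 | 0.2 | 0.2 | 0 |
| $m$ | 0 | 0 | 1 | 1 | 0 | 0 |

We take $N$ to be a multiple of 200 and consider two profiles $s(\xi)$. The *linear* profile is defined by $f=\xi/N$, the voltage drop assumed in Ref. [1]. In the *smooth* profile each segment has $2n=N/5$ monolayers, and on segment $k$

$$s=k-\frac12+\frac{\tanh(\sinh t)}{2\tanh(\sinh\ln n)},\qquad t=\frac{\ln n}{n}\,[\xi-(2k-1)n]. \tag{2.3}$$

Let $A(s)$ be the transfer matrix of two monolayers with the parameters frozen at $s$. On segment 5, "simple eigenvalue" will refer to the matrix of one monolayer, whose square is $A(s)$. Appendix A establishes the following for $E_\Gamma<E\le1.56$, $0.5\le V\le0.8$ and all sufficiently small $\delta$.

(i) A simple eigenvalue of modulus one, with positive current, can be followed continuously along the whole path. It begins as the forward Γ mode of the emitter and ends as the forward X mode of the collector.

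(ii) All eigenvalues of modulus one are simple, except at one point $s_*$ inside segment 3, where the X channel opens. There $A(s)$ has a real $2\times2$ block $B(s)$ of unit determinant whose trace decreases through 2 with nonzero slope. The remaining eigenvalues of modulus one stay simple at $s_*$.

## III. SCATTERING COEFFICIENTS

The emitter has one open channel and the collector has two. We normalize propagating modes to unit current. Let $r,t_\Gamma,t_X$ be the amplitudes for incidence from the emitter, and $r'_{\alpha\beta}$ the reflection amplitudes for incidence from the collector. The scattering matrix is unitary, and it is symmetric for a suitable choice of phases.

**Result 1.** *For sufficiently small $\delta>0$ and any $E_1>E_\Gamma$, the structure (2.2) satisfies*

$$1-T_X\le\begin{cases}CN^{-2}&\text{(linear profile)},\\ Ce^{-cN/\ln N}&\text{(smooth profile)},\end{cases} \tag{3.1}$$

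*uniformly for $E_1\le E\le1.56$ and $0.5\le V\le0.8$.*

To prove this, let $A_j$ be the successive transfer matrices of the structure, taken over two monolayers on segments 1–4 and over one on segment 5. Appendix B supplies two facts.

First, property (i) gives a bounded approximate solution

$$Z_{j+1}=A_jZ_j+\epsilon_j .$$

It starts as the forward Γ mode and ends as $\gamma$ times the forward X mode, with $|\gamma|\to1$ as $N\to\infty$. For the smooth profile every $\epsilon_j$ is $O(e^{-cN/\ln N})$. For the linear profile $\epsilon_j=O(1/N)$ at the six vertices, and it is $O(e^{-cN})$ elsewhere.

Second, property (ii) excludes large resonant amplitudes. A scattering solution with unit incoming current obeys $|Y_j|\le C\sqrt N$ everywhere, and $|Y_j|\le C$ outside a small fixed neighborhood of $s_*$.

Conservation of the current form gives

$$\langle Z,Y\rangle_{\rm collector}-\langle Z,Y\rangle_{\rm emitter}=\sum_j\langle\epsilon_j,Y_{j+1}\rangle . \tag{3.2}$$

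The right side is $O(1/N)$ for the linear profile and $O(e^{-cN/\ln N})$ for the smooth one. Choose $Y$ to be incident from the collector in valley $\beta$. It has no forward Γ component in the emitter, and a propagating mode is orthogonal to all other modes in the current form. The left side is therefore $\bar\gamma\,r'_{X\beta}$. Unitarity gives

$$1-T_X=|r'_{X\Gamma}|^2+|r'_{XX}|^2,$$

and (3.1) follows.

Since $T_\Gamma\le1-T_X$, the ratio (1.1) obeys

$$R_{\Gamma X}\ge cN^2\quad\text{(linear)},\qquad R_{\Gamma X}\ge c\,e^{cN/\ln N}\quad\text{(smooth)}. \tag{3.3}$$

The selectivity grows without bound while the reflection tends to zero.

## IV. ELECTRIC CURRENT

At zero temperature the current density into valley $\alpha$ has the magnitude [1]

$$J_\alpha=\int\frac{d\vec k_\parallel}{(2\pi)^2}\int_{E_\Gamma(\vec k_\parallel)}^{E_\Gamma+E_F}\frac{dE}{2\pi}\,T_\alpha(E,\vec k_\parallel), \tag{4.1}$$

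where $E_\Gamma(\vec k_\parallel)$ is the threshold of the emitter channel. Replacing $T_\alpha$ by 1 gives the largest current $J_{\max}$ that the emitter can supply.

Result 1 extends to $|\vec k_\parallel|\le k_0$ for some $k_0>0$. The five-orbital Hamiltonian of Ref. [1] is real once the $p_y,p_z$ orbitals are multiplied by $i$, and its hopping matrices remain invertible. Properties (i) and (ii) are stable under small real perturbations. They also persist arbitrarily close to the emitter threshold. Indeed, the Γ minimum is nondegenerate, and on segment 1 it rises with slope less than 1 in $x$, while $z$ rises with slope at least 1.

Take $E_F\le10$ meV small enough that the Fermi sea lies within $|\vec k_\parallel|\le k_0$. Dominated convergence in (4.1) then gives, for both profiles and every bias in the range,

$$J_X/J_{\max}\to1,\qquad J_\Gamma/J_{\max}\to0\qquad(N\to\infty). \tag{4.2}$$

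## V. LIMITS OF EFFICIENCY

We now ask how well other structures can do. Define the fraction of transmitted electrons that remain in the Γ valley,

$$\eta=\frac{T_\Gamma}{T_\Gamma+T_X}\le1-T_X ,$$

with $\eta=1$ if nothing is transmitted. A *window* is a closed interval of biases in $[0.5,0.8]$ at fixed $E\in(E_\Gamma,1.56]$, or a closed interval of such energies at fixed bias. We write $w$ for the variable that is swept and $\bar\eta$ for the average of $\eta$ over the window.

### Abrupt structures

**Result 2.** *Fix a window and $x_0>0$. There is an $\eta_0>0$ such that $\bar\eta\ge\eta_0$ for every structure, of any length, with $x_N\ge x_0$, $0\le f\le1$ and $f(N-\frac12)\ge\frac12$.*

This covers all single-, double- and multiple-barrier GaAs/AlAs structures with a linear drop across the barrier region.

Put $\rho=|r'_{X\Gamma}|^2$. Orthogonality of two columns of the scattering matrix gives

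$$\sqrt{\rho T_X}\le\sqrt{T_\Gamma}\,(|r|+|r'_{\Gamma\Gamma}|)\le\sqrt{T_\Gamma}\,(1+\sqrt{1-\rho}).$$

Because $(1+\sqrt{1-\rho})^2\le4-\rho$, we obtain

$$\eta\ge\rho/4 . \tag{5.1}$$

It is therefore enough to bound the intervalley reflection seen from the collector.

Let $G$ be the retarded Green function on cation plane $N+1$, and $G^0$ that of bulk GaAs at $z=E+V$. Both are analytic for ${\rm Im}\,w>0$, with norms at most $1/{\rm Im}\,w$. In a bias sweep this holds because $f\ge0$ everywhere and $f=1$ on that plane.

Let $\phi_\alpha$ be the cation amplitudes of the three outgoing collector modes. They are eigenvectors of the matrix $\Lambda(z)$ that advances an outgoing solution by one cation plane. Let $\ell_\alpha^T$ be the corresponding left eigenvectors. A source on plane $N+1$ emits the incoming mode $\beta$ with amplitude $-i\phi_\beta^T$, and the structure reflects it. Hence $G-G^0$ is a sum of terms $\phi_\alpha\phi_\beta^T$, and the XΓ term has the coefficient $-ir'_{X\Gamma}$. It follows that

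$$F(w)=\ell_X^T(G-G^0)\,\ell_\Gamma\quad\text{satisfies}\quad|F|^2\le C\rho$$

for real $w$.

The contact quantities are algebraic functions with finitely many singular points. We choose a subinterval $I$ of the window such that the closed vertical half-strip above it contains none of them, and continue $F$ into this half-strip.

Far from the real axis only the last interface matters. Let $g$ and $g^0$ be the surface Green functions on anion plane $N$ of the left half of the structure and of bulk GaAs. Then

$$G-G^0=G\,V_{ac}^T(g-g^0)V_{ac}\,G^0 .$$

The self-energy that the earlier layers contribute to $g^{-1}$ is $O(1/{\rm Im}\,w)$, uniformly in the structure, since $f\ge\frac12$ on the last cation plane. Therefore

$$G-G^0=z^{-4}\left[\tfrac12x_N\,V_{ac}^T\,\Delta E_a\,V_{ac}+O(1/{\rm Im}\,w)\right]. \tag{5.2}$$

Also $z^2\Lambda\to V_{ac}^TU_{ac}$. Thus the vectors $V_{ac}\ell_\Gamma$ and $V_{ac}\ell_X$ tend in direction to two different eigenvectors of

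$$4V_{ac}U_{ac}^T=\begin{pmatrix}21.549&-28.557&-21.693\\28.557&-52.747&-9.465\\-21.693&9.465&-23.447\end{pmatrix}.$$

The eigenvalues are $17.48$, $-32.85$ and $-39.28$. The eigenvectors are

$$b_1=(1,\,0.464,\,-0.423),\quad b_2=(0.605,\,0.392,\,1),\quad b_3=(0.501,\,1,\,0.089).$$

For the pairs $(1,2)$, $(1,3)$ and $(2,3)$, the products $b_i^T\Delta E_a\,b_k$ are $0.74$, $-0.12$ and $-0.34$. None vanishes. By (5.2) there is a point $w_0$ above the middle of $I$ where $|F(w_0)|\ge c$ for every structure in the class.

Consider the rectangle with base $I$ and center $w_0$, and let $\omega$ be its harmonic measure seen from $w_0$. For each finite structure $F$ is meromorphic across the base and bounded on it, so it has no poles there. Subharmonicity gives

$$\ln|F(w_0)|\le\int\ln|F|\,d\omega .$$

On the sides and top, $\ln|F|\le\ln(C/{\rm Im}\,w)$, which is integrable. Hence $\int_I\ln|F|\,d\omega\ge-C$. The measure $\omega$ has bounded density, so Jensen's inequality gives $\int_I\rho\,dw\ge c$. Together with (5.1) this proves Result 2.

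### Arbitrary structures

**Result 3.** *For each bias window there is a $C$ such that every structure of $N$ monolayers, with any $x_j$ and $f$, has $\bar\eta\ge e^{-CN}$. The same holds for energy windows, except possibly at finitely many biases.*

Let $M$ be the total transfer matrix. Let $L$ be a basis of the four emitter solutions that are bounded on the left: the two Γ modes and two evanescent modes. Let $Y_\Gamma$ and $Y_X$ be the forward collector modes, and $Y_e$ the decaying one. Define

$$\Omega(Y)=\det[\,ML,\;Y,\;Y_e\,].$$

The transmitted wave lies in the span of $ML$, so

$$t_\Gamma\,\Omega(Y_\Gamma)+t_X\,\Omega(Y_X)=0. \tag{5.3}$$

We now rescale the mode vectors to be real polynomials in $w$ and the mode eigenvalue, by taking a generic combination of columns of an adjugate matrix. On a suitable subinterval $I$ this changes the terms of (5.3) only by factors bounded above and below.

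Then $\Omega(Y_X)$ is a meromorphic function on a compact connected Riemann surface that depends only on the contacts. Its poles lie over $w=\infty$, and their order is at most $CN$.

Appendix A shows that $u_\Gamma$ and $u_X$ merge in a square-root branch point at the maximum $z_h$ of the GaAs conduction band, and that $Y_e$ is regular there. Continue $w$ from $I$ to this point, circle it once, and return along the same route. The mode $Y_X$ becomes $Y_\Gamma$ or its complex conjugate, while $Y_e$ is unchanged. The basis $L$ is unchanged as well. In a bias sweep it is constant, and in an energy sweep it is regular at the branch point for all but finitely many $V$. On $I$, the matrix $M$, the vector $Y_e$ and the span of $L$ are invariant under conjugation. So $|\Omega(Y_\Gamma)|$ is the modulus of the *same* meromorphic function on another sheet.

We apply the Bernstein–Walsh argument [14]. Let $S=\max_I|\Omega(Y_X)|$, and let $g_p$ be the Green function of the surface slit along $I$, with pole at a point $p$ over infinity. The function $\ln|\Omega|-CN\sum_pg_p$ is subharmonic off $I$, and it is at most $\ln S$ on $I$. Hence $|\Omega|\le e^{CN}S$ on any fixed compact set away from the poles.

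This bounds $|\Omega(Y_\Gamma)|$ on $I$. By Cauchy's estimate it also bounds the derivative of $\Omega(Y_X)$. If $S>0$, then $|\Omega(Y_X)|\ge S/2$ on an interval of length $e^{-CN}$. On that interval (5.3) gives $\eta\ge e^{-CN}$, which proves the claim with a larger $C$.

Suppose finally that $S=0$. Then $\Omega$ vanishes on all four propagating modes. Either $Y_e$ lies in the span of $ML$, or that span is orthogonal to $Y_e$ in the current form. The second case implies the first, because the span of $L$ contains its own orthogonal complement. So for every $w$ there is a bounded solution with no transmitted wave. It can be a bound state for at most countably many $w$, since bound states at different $w$ are orthogonal (with weight $f$ in a bias sweep). For all other $w$ it describes total reflection, and $\bar\eta=1$. This completes the proof.

## VI. CONCLUSIONS

In the model of Ref. [1], ΓX transfer can be made complete over the whole bias range studied there. The structure that does this needs no tunnel barrier, and it works even with a linear voltage drop. Structures ending in an abrupt AlAs/GaAs interface cannot reach this limit at any length. By Results 1 and 3, the least number of monolayers that gives $1-T_X\le\varepsilon$ throughout the range satisfies, for small $\varepsilon$,

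$$c\,\ln\frac1\varepsilon\;\le\;N(\varepsilon)\;\le\;C\,\ln\frac1\varepsilon\;\ln\ln\frac1\varepsilon .$$

These statements concern coherent transport in a prescribed potential, with alloys treated as virtual crystals. We have not evaluated the constants, the largest admissible $\delta$, or $k_0$. We therefore do not claim a thickness at which a real sample would outperform a single barrier. That question involves alloy and phonon scattering. Whether the factor $\ln\ln(1/\varepsilon)$ can be removed also remains open.

## APPENDIX A

After a change of phase of the $p$ orbitals, the anion–cation block of the bulk Hamiltonian is

$$h(\theta)=\begin{pmatrix}V_0\cos\theta&V_1\sin\theta&0\\V_2\sin\theta&V_x\cos\theta&V_4\sin\theta\\0&V_3\sin\theta&0\end{pmatrix}.$$

Eliminating the $s^*$ orbitals leaves a $4\times4$ matrix with the diagonal elements

$$d_1=E_{sa}-z,\quad d_2=E_{sc}-z,\quad d_3=E_{pa}-z-\frac{V_4^2u}{E_{s^*c}-z},\quad d_4=E_{pc}-z-\frac{V_3^2u}{E_{s^*a}-z}.$$

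With $\alpha=|V_0|V_x$, its determinant is

$$D(u)=P_1P_2+(1-u)q,\qquad P_1=d_1d_4-V_1^2u,\qquad P_2=d_2d_3-V_2^2u,$$

$$q=-V_0^2d_3d_4-V_x^2d_1d_2+\alpha^2(1-u)+2\alpha V_1V_2u. \tag{A1}$$

The number of negative eigenvalues of this matrix is the number of bands below $z$. The conduction band $\mathcal E(u)$ is the third band. By the min–max principle the second lies below $E_{pa}<1.05$.

**General bounds.** Let $0\le x\le0.2$ and $1.55\le z\le2.36$. From Table 1, $P_1(0)<0<P_2(0)$ and $P_2'<0<P_1'$. Writing $q=q_0+q_1u-q_2u^2$, one also has $q_0<240<q_1$ and $q_2>0$. Hence $D'(0)>0$, the leading coefficient of $D$ is positive, and the sum of its roots exceeds 1. In particular the Γ minimum is nondegenerate.

At $u=\frac12$ and $z=2.36$, the quantities $-d_1,\dots,-d_4$ lie in $[10.65,10.71]$, $[4.83,5.02]$, $[3.95,4.21]$ and $[0.52,0.82]$. This gives $-5.1<P_1<0$, $0<P_2<4.75$ and $q>54$, so $D>0$. The matrix is indefinite, since $P_1<0$, and so it has exactly two negative eigenvalues. Thus $\mathcal E(\frac12)>2.36$.

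When $z$ lies above the Γ edge and between $X_1(x)$ and $X_3(x)$, the signs of $D$ at $u=0,\frac12,1,\infty$ are $-,+,-,+$. There are then three simple roots,

$$0<u_\Gamma<\tfrac12<u_X<1<u_e .$$

The root $u_\Gamma$ increases with $z$, and $u_X$ decreases.

The edges $X_1$ and $X_3$ are the zeros of the increasing functions

$$g_1=z-E_{pc}-\frac{V_1^2}{z-E_{sa}}+\frac{V_3^2}{E_{s^*a}-z},\qquad g_3=z-E_{pa}-\frac{V_2^2}{z-E_{sc}}+\frac{V_4^2}{E_{s^*c}-z}.$$

At $x=0.2$ the three edges are $1.7295$, $X_1=1.96784$ and $X_3=2.3112$. Table 3 lists the cubic at this composition.

**Table 3.** Coefficients and roots of $D(u)$ at $x=0.2$.

| $z$ | $u^0$ | $u^1$ | $u^2$ | $u^3$ | $u_\Gamma$ | $1-u_X$ |
|---|---|---|---|---|---|---|
| $X_1$ | −18.680 | 862.652 | −1617.385 | 773.413 | 0.0226 | 0 |
| 1.980 | −19.671 | 857.780 | −1616.272 | 776.944 | 0.0240 | 0.0208 |
| 1.983 | −19.916 | 856.583 | −1615.993 | 777.819 | 0.0244 | 0.0253 |
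| 1.990 | −20.488 | 853.798 | −1615.337 | 779.866 | 0.0252 | 0.0350 |
| 2.030 | −23.774 | 838.083 | −1611.412 | 791.722 | 0.0301 | 0.0811 |
| 2.300 | −46.234 | 741.819 | −1576.224 | 879.387 | 0.0733 | 0.2862 |

In the first row the third root is $1.069$. Hence $\mathcal E(u)\ge X_1$ for $u\ge0.0227$, and the root $u=1$ is simple. For $z$ between the Γ edge and $X_1$, all roots in $[0,1]$ therefore lie below $0.0227$. Their number is odd, and it cannot be three because the roots sum to more than 1. Only Γ propagates.

**Segment 1.** Here $E+x\le z\le1.56+1.6x$. The Γ edge is convex in $x$ and equals 2.45 at $x=1$, so it lies below $z$. Gershgorin's theorem bounds the norm of the $x$ derivative of the bulk Hamiltonian by 2.02. For $u\ge0.0227$ we thus have

$$\mathcal E(u)\ge1.9678-2.02\,(0.2-x)>z .$$

As above, there is exactly one propagating root, and it is simple.

**Segment 5.** Here $2.05-0.2x\le z\le2.36-0.32x$. We use $V^2/d\ge2\tau V-\tau^2d$ for $d>0$.

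Apply this with $\tau=\frac34$ to the last term of $g_1$, along the lower limit of $z$. The result is a concave lower bound for $g_1$, with end values $0.034$ and $0.074$. Apply it with $\tau=\frac65$ to the $V_2$ term of $g_3$, along the upper limit. The result is a convex upper bound for $g_3$, with end values $-0.060$ and $-0.056$. Thus $X_1(x)<z<X_3(x)$ on the whole segment, and both propagating roots are simple.

**Segments 2–4.** Here $y=0.2$. We have $1.75<z\le1.92$ on segment 2 and $2.00<z\le2.296$ on segment 4. The X channel therefore opens inside segment 3, with $u_X$ passing through 1 at a nonzero rate. This gives the block $B$ of property (ii).

For $\delta=0$ the forward modes have the two-monolayer phases $4\theta_\Gamma$ and $4\theta_X-2\pi$, both in $(0,\pi)$. The only other possible degeneracy on the unit circle is thus $u_\Gamma=1-u_X$. Both sides increase with $z$. Table 3 shows successively that a solution must have $z<2.03$, $z<1.99$ and $z<1.983$, and also $z>1.98$. So every crossing lies inside segment 3, with $0.0240\le u_\Gamma\le0.0244$.

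At a crossing, the alternating term in (2.2) couples the states $\theta$ and $\theta'=\theta+\pi/2$. For normalized states with anion and cation parts $(a,c)$ and $(a',c')$, the matrix element is $\delta\mathcal M$, where

$$\mathcal M=c'^T\Delta E_c\,c+a^T\Delta h(\theta)\,c'+a'^T\Delta h(\theta')\,c. \tag{A2}$$

At $z=1.9823$ and $u_\Gamma=0.02428$ the unnormalized states are

$$a=(-0.639,\,0.403,\,0.025),\qquad c=(1,\,-0.215,\,-0.066),$$
$$a'=(0.426,\,-0.210,\,-0.753),\qquad c'=(-0.170,\,1,\,0.217).$$

Their squared norms are 1.622 and 1.868. The three terms of (A2) are $-0.001$, $-0.112$ and $-0.031$, so after normalization $\mathcal M=-0.083$. Across the interval just found, $\sin\theta$ changes by less than 1% and $\mathcal M$ by less than 0.01. Hence $\mathcal M\ne0$ at every crossing.

Both crossing modes move forward. The current form is thus definite on their span, which keeps their eigenvalues on the unit circle for small $\delta$. These eigenvalues could coincide only if the period-two Bloch Hamiltonian had a degenerate level. But its reduction to the two crossing states has the off-diagonal element $\delta[\mathcal M+o(1)]\ne0$.

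The eigenvalues therefore remain distinct. The one with the larger phase belongs to Γ before the crossing and to X after it. All other simple eigenvalues, and the transversal opening of the X channel, persist for small $\delta$. This proves (i) and (ii).

**The band maximum of GaAs.** A degenerate level at $0<u<1$ would make all $3\times3$ minors vanish. Two of them give $|V_0|V_2d_4=V_1V_xd_2$ and $|V_0|V_1d_3=V_2V_xd_1$, that is,

$$u=\frac{(4.292-0.765z)(8.591-z)}{23.45}=\frac{(4.305-0.609z)(6.739-z)}{23.11}.$$

For $2\le z\le3$ the ratio of the two expressions exceeds 1.09, so no bands touch there.

At $z=2.4$ one finds $D(\frac12)=35$ and $P_1(\frac12)<0$. At $z=3$,

$$D=-115.7+649.4u-1361.9u^2+1079.0u^3$$

has a positive derivative everywhere. Hence $2.4<z_h<3$.

For $X_1<z<z_h$, the function $\mathcal E-z$ changes sign on each side of its maximum. Since $D$ is cubic, it does so at exactly one simple root on each side. These are $u_\Gamma$ and $u_X$. At $z_h$ they merge into a root of even order, which must be two. The third root is distinct from them. It is neither 0 nor 1, because $z_h$ is not a level at Γ or X. This is the branch point used in Sec. V.

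## APPENDIX B

**The approximate solution.** Let $\mathcal A(t)$ be analytic and bounded in a complex neighborhood of radius $2\sigma$ of a real interval. Suppose it has a simple eigenvalue $\lambda$, bounded away from zero, with right and left eigenvectors $e$ and $\ell$, where $\ell e=1$. Assume that these and the reduced resolvent $R=(\mathcal A-\lambda)^{-1}(1-e\ell)$ are analytic and bounded.

For a step $h$ put $\nabla v(t)=v(t+h)-v(t)$, and define

$$\mu=\frac{\lambda}{1+\ell\nabla v},\qquad\Phi(v)=e+\mu R\,[\nabla v-(\ell\nabla v)\,v].$$

If $\ell v=1$, then $\ell\Phi(v)=1$, and direct substitution gives

$$\mathcal A(t)v(t)-\mu(t)\,v(t+h)=(\mathcal A-\lambda)\,[v-\Phi(v)]. \tag{B1}$$

Iterate $v_{k+1}=\Phi(v_k)$ from $v_0=e$. Start on the neighborhood of radius $\sigma$ and reduce the radius by $bh$ at each step. By Cauchy's estimate, $\nabla$ has norm at most $1/(b-1)$ from one neighborhood to the next. As long as $v_k-e$ and $\nabla v_k$ are $O(h)$,

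$$\|v_{k+1}-v_k\|\le C\left(\frac1{b-1}+h\right)\|v_k-v_{k-1}\|\le\tfrac12\|v_k-v_{k-1}\|$$

for a large fixed $b$ and small $h$. Since $\|v_1-v_0\|\le C\|\nabla e\|=O(h)$, summing the series confirms those two bounds by induction.

After $\lfloor\sigma/2bh\rfloor$ steps the residual (B1) is $O(e^{-c/h})$. The same iteration on a disc about a single point shows that $|v-e|$ there is at most $C\sup|\nabla e|$ over that disc.

We apply this on each segment separately. For the linear profile $t=\xi/N$ and $h=O(1/N)$. For the smooth profile $t$ is given by (2.3) and $h=O(\ln N/N)$. The function (2.3) is analytic with bounded derivative in a fixed strip, so for small $\sigma$ it stays close to the real segment. The actual transfer matrix differs from the frozen one by $O(h)$. Property (i) therefore supplies all the hypotheses, with constants independent of $N$.

Near the ends of a segment, (2.3) differs from its end value by $O(e^{-cN})$. At a vertex, $v$ thus differs from the frozen eigenvector by $O(e^{-cN})$ for the smooth profile, and by $O(1/N)$ for the linear one.

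Set $Z_j=v(t_j)\prod_{i<j}\mu(t_i)$, and join the segments through the frozen eigenvectors. The residuals, relative to $|Z_j|$, have the sizes stated in Sec. III. The current of $v$ is positive and bounded below, so $|Z_j|^2$ is comparable to $\langle Z_j,Z_j\rangle$. This current changes only through the residuals, whose sum tends to zero. Hence $Z$ is bounded and $|\gamma|\to1$.

**The bound on scattering solutions.** The equations are real, so we may treat real and imaginary parts separately. Here $j$ counts pairs of monolayers.

For $s\ne s_*$, let $P_\nu$ project on the propagating modes of $A=A(s)$. Let $P_+$ and $P_-$ project on the growing and decaying subspaces. Define

$$Q_s(Y)=\sum_\nu|P_\nu Y|^2+\sum_{k\ge1}|A^{-k}P_+Y|^2-\sum_{k\ge0}|A^kP_-Y|^2 .$$

Its increment is

$$W_s(Y)\equiv Q_s(AY)-Q_s(Y)=|P_+Y|^2+|P_-Y|^2 .$$

Near $s_*$ we modify $Q_s$ on the block $B$. Let $\Sigma$ be the conserved antisymmetric form on that block. The quadratic form $\pm\Sigma(Y,BY)$ is invariant under $B$, and in a symplectic basis its determinant is $1-\frac14({\rm tr}B)^2$. This determinant has a simple zero at $s_*$.

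With the proper sign, the form is thus positive for $s>s_*$. At $s_*$ it is semidefinite with a single null direction $Y_*$. This vector satisfies $BY_*=Y_*$, and the $s$ derivative of the form is positive on it.

For $s<s_*$ we add the original form on this block, multiplied by $e^{-1/(s_*-s)}$. The sum is smooth, because the original form has only a power singularity. We join this choice to the original $Q_s$ by convex interpolation in a small neighborhood of $s_*$.

The resulting $Q_s$ is continuous and piecewise smooth. It has $W_s\ge0$, with equality exactly on the spectral subspace of the eigenvalues of modulus one. On that subspace $Q_s>0$, except in the direction $Y_*$ at $s_*$.

Let $h_j=s_{j+1}-s_j$. The true transfer matrix is $A(s_j)+O(h_j)$, so for any fixed $\kappa$

$$e^{\kappa h_j}Q_{s_{j+1}}(Y_{j+1})-Q_{s_j}(Y_j)=W_{s_j}(Y_j)+h_j\left[\kappa\,Q_{s_j}(AY_j)+\Psi_j\right]+O(h_j^2)|Y_j|^2 .$$

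Here $h_j\Psi_j=Q_{s_{j+1}}(Y_{j+1})-Q_{s_j}(AY_j)$, and $|\Psi_j|\le C|Y_j|^2$. Near $(s_*,Y_*)$ we have $\Psi_j\ge c|Y_j|^2$. The reason is that $Y_*$ lies in the kernel of $Q_{s_*}$, so the $O(h_j)$ change of the transfer matrix drops out to first order, and only the positive $s$ derivative remains.

The set $\{(s,Y):|Y|=1,\ W_s(Y)=0\}$ is compact. For large $\kappa$ the square bracket is therefore positive and bounded away from zero on a neighborhood of this set. Outside that neighborhood $W$ dominates when $h_j$ is small. For large $N$ we conclude that

$$e^{\kappa s_{j+1}}Q_{s_{j+1}}(Y_{j+1})-e^{\kappa s_j}Q_{s_j}(Y_j)\ge c\left[W_{s_j}(Y_j)+h_j|Y_j|^2\right]. \tag{B2}$$

A scattering solution has $P_-Y=0$ in the emitter, so $Q\ge0$ there. It has $P_+Y=0$ in the collector, so $Q\le C$ there by unitarity. Summing (B2) shows that $Q_{s_j}(Y_j)$, $W_{s_j}(Y_j)$ and $h_j|Y_j|^2$ are all bounded.

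Away from $s_*$, the bound on $W$ controls the evanescent components, and the bound on $Q$ then controls the propagating ones. Thus $|Y_j|\le C$. Near $s_*$ both profiles have $h_j\ge c/N$, so $|Y_j|^2\le CN$. By compactness, all constants can be chosen uniformly for $E_1\le E\le1.56$ and $0.5\le V\le0.8$.

## References

[1] J. A. Støvneng and P. Lipavský, Phys. Rev. B **49**, 16494 (1994); arXiv:cond-mat/9312061.

[2] P. Vogl, H. P. Hjalmarson and J. D. Dow, J. Phys. Chem. Solids **44**, 365 (1983).

[3] T. Ando and H. Akera, Phys. Rev. B **40**, 11619 (1989).

[4] E. E. Takhtamirov and V. A. Volkov, arXiv:cond-mat/0111309.

[5] B. A. Foreman, arXiv:cond-mat/0312713.

[6] E. V. Demidov, Fiz. Tekh. Poluprovodn. **31**, No. 3 (1997).

[7] D. Bessis and G. A. Mezincescu, arXiv:cond-mat/9903445.

[8] T. McJunkin *et al.*, Nat. Commun. **13**, 7777 (2022).

[9] L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. A **137**, 696 (1932).

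[10] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[11] C. S. Morawetz, Proc. R. Soc. A **306**, 291 (1968).

[12] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[13] C. Remling, Ann. of Math. **174**, 125 (2011).

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
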